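\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}

\newcommand{\NN}{\mathbb N}
\newcommand{\bb}{\mathbf b}
\newcommand{\kk}{\mathrm k}
\newcommand{\hh}{\widetilde H}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Regularity of powers of cover ideals]{A sharp bound for the regularity of powers of cover ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $J(G)$ be the cover ideal of a simple graph $G$. We prove that
$$\reg J(G)^s \le s^2\reg J(G)$$
for all $s\ge 1$, and that the constant $s^2$ is best possible for every $s\ge 3$ and over every field. The inequality $\reg J(G)^s\le s\reg J(G)$ fails for every $s\ge 2$. We deduce the upper bound from a restriction on the multigraded Betti numbers: for $s\ge 2$, the multidegree of a minimal syzygy of $J(G)^s$ involves at most $sd$ variables, where $d$ is the largest size of a minimal vertex cover of $G$.
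\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $G$ be a simple graph on $n$ vertices with at least one edge, and let $S=\kk[x_1,\ldots,x_n]$ be a polynomial ring over a field $\kk$. The cover ideal $J(G)$ is the intersection of the ideals $(x_u,x_v)$, taken over all edges $\{u,v\}$ of $G$. Thus cover ideals are exactly the unmixed squarefree monomial ideals of height two. For a homogeneous ideal $I$ with $\dim S/I\le 1$, Geramita, Gimigliano, and Pitteloud \cite{GGP} and Chandler \cite{C} proved that
\begin{equation}\label{eq_classical}
\reg I^s\le s\reg I \quad\text{for all } s\ge 1.
\end{equation}
Examples of Terai and Sturmfels \cite{St} show that \eqref{eq_classical} fails in higher dimension, even for squarefree monomial ideals. The function $\reg I^s$ is linear for large $s$ by \cite{CHT, K}, but this does not compare a given power with $I$ itself. For a given class of ideals, one is therefore led to ask whether \eqref{eq_classical} holds and, if not, what replaces it. For edge ideals of graphs, the recent formula of Dupont Garc\'ia and Mart\'inez-Bernal \cite[Theorem 1.1]{DM} gives $\reg I^s\le \reg I+2s-2$, so \eqref{eq_classical} holds. We consider the problem for their Alexander duals, the cover ideals. It amounts to computing
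$$c_s=\sup_G\ \frac{\reg J(G)^s}{\reg J(G)}.$$
To our knowledge, it was not known whether $c_s=s$, or even whether $c_s$ is finite. Our main result is:

\begin{thm}\label{thm_constant}
Over any field, $c_s=s^2$ for all $s\ge 3$.
\end{thm}

For the second power we do not determine the constant. We show that it is finite and that \eqref{eq_classical} still fails.

\begin{thm}\label{thm_second}
Over any field, $8/3\le c_2\le 4$.
\end{thm}

Let $d(G)$ be the largest size of a minimal vertex cover of $G$. It is the largest degree of a minimal generator of $J(G)$, so $d(G)\le\reg J(G)$. Both upper bounds follow from a stronger result, which involves only $d(G)$.

\begin{thm}\label{thm_upper}
Let $G$ be a simple graph with at least one edge. Then $\reg J(G)\le 2d(G)-1$, and
$$\reg J(G)^s\le s^2d(G)-1\quad\text{for all } s\ge 2.$$
\end{thm}

The closest earlier results concern special classes of graphs. Seyed Fakhari \cite{F1} proved that $\reg J(G)^s\le s\,d(G)+\reg J(G)-1$ when $G$ is bipartite, and Hang and Trung \cite{HT} studied the eventual linear function for cover ideals of unimodular hypergraphs. In both settings the ordinary powers agree with the symbolic powers, whose regularity is studied further in \cite{DHNT, F2}. For general graphs one cannot pass to symbolic powers, as they satisfy no bound of the above form (see Remark \ref{rem_symbolic}). Membership in the ordinary powers is governed by graph colorings, as shown by Francisco, H\`a, and Van Tuyl \cite{FHV}.

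We work with the upper Koszul simplicial complexes of $J(G)^s$, which compute its multigraded Betti numbers. Given an independent set of $G$, we filter such a complex by pieces that live on this set. If the complex has nonzero homology, then one of the pieces is not a cone. This yields the following.

\begin{lem}\label{lem_key}
Let $s\ge 1$ and assume that $\beta_{i,\bb}(J(G)^s)\ne 0$. Then every independent set of $G$ contained in $\supp\bb$ lies in a union of $s$ minimal vertex covers of $G$.
\end{lem}

For $s=1$, Lemma \ref{lem_key} also follows from Hochster's formula and the contractibility of star clusters in independence complexes, due to Barmak \cite{B}. That case is in the spirit of the domination bounds of Dao and Schweig \cite{DS}. A counting argument turns Lemma \ref{lem_key} into Theorem \ref{thm_upper}.

For the lower bounds, we attach large blocks of new vertices to prescribed subsets of a fixed graph $H$. By Lemma \ref{lem_key}, a minimal syzygy of $J(G)$ involves only blocks that are dominated by a single independent set of $H$. In contrast, the $s$-colorings of $H$ can produce a minimal syzygy of $J(G)^s$ in which every new variable has exponent $s$. For $s\ge 3$ we arrange that an independent set dominates at most about a fraction $1/s$ of the blocks. This accounts for the two factors of $s$. The last step needs three colors, which leaves the following open.

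\begin{quest}
Is $c_2=8/3$?
\end{quest}

The paper has three further sections. Section \ref{sec_basic} collects what we need on simplicial complexes, Betti numbers, cover ideals, and colorings. Section \ref{sec_upper} contains the proofs of Lemma \ref{lem_key} and Theorem \ref{thm_upper}. Section \ref{sec_lower} gives the constructions and completes the proofs of Theorems \ref{thm_constant} and \ref{thm_second}.

\section{Regularity, Koszul simplicial complexes, and colorings}\label{sec_basic}

This section fixes the notation and provides the elementary lemmas used later. We refer to \cite{MS} for background on monomial ideals. We write $[m]=\{1,\ldots,m\}$.

\subsection{Simplicial complexes}

A simplicial complex $K$ on a finite set $W$ is a family of subsets of $W$ that contains all subsets of each of its members. We do not require the singletons to be faces. The complex $K$ is a \emph{cone} with apex $y\in W$ if $T\cup\{y\}\in K$ for all $T\in K$. It is \emph{acyclic} if $\hh_i(K;\kk)=0$ for all $i$. Cones, including the void complex, are acyclic. The complex $\{\emptyset\}$ is not.

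\begin{lem}\label{lem_fibers}
Let $K$ be a simplicial complex on $W$ and let $Y\subseteq W$. For a face $T\in K$ disjoint from $Y$, put
$$K_T=\{U\subseteq Y\mid T\cup U\in K\}.$$
If every $K_T$ is acyclic, then $K$ is acyclic.
\end{lem}

\begin{proof}
The faces $F$ with $|F\setminus Y|\le p$ span a subcomplex $L_p$ of the augmented chain complex of $K$, and $L_{-1}=0$. The quotient $L_p/L_{p-1}$ is the direct sum, over all $T$ as in the statement with $|T|=p$, of the augmented chain complexes of $K_T$ shifted by $p$. Each quotient is exact, so each $L_p$ is exact by induction.
\end{proof}

\begin{lem}\label{lem_twins}
Let $\Lambda$ be a simplicial complex on $[m]$, let $\pi\colon Y\to[m]$ be a surjection of finite sets, and put $K=\{T\subseteq Y\mid \pi(T)\in\Lambda\}$. Then $\hh_i(K;\kk)\cong\hh_i(\Lambda;\kk)$ for all $i$.
\end{lem}

\begin{proof}
Choose $\sigma\colon[m]\to Y$ with $\pi\sigma=\mathrm{id}$. Both $\pi\colon K\to\Lambda$ and $\sigma\colon\Lambda\to K$ are simplicial maps. For $T\in K$ we have $T\cup\sigma\pi(T)\in K$. Thus $\sigma\pi$ is contiguous to the identity of $K$, and so induces the identity on homology.
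\end{proof}

\subsection{Regularity and upper Koszul complexes}

For $\bb=(b_1,\ldots,b_n)\in\NN^n$, let $x^\bb=x_1^{b_1}\cdots x_n^{b_n}$, $|\bb|=b_1+\cdots+b_n$, and $\supp\bb=\{v\mid b_v>0\}$. For $T\subseteq[n]$, let $x_T=\prod_{v\in T}x_v$. The Castelnuovo--Mumford regularity of a nonzero monomial ideal $I$ is
$$\reg I=\max\{|\bb|-i\mid\beta_{i,\bb}(I)\neq 0\},$$
where $\beta_{i,\bb}(I)=\dim_\kk\operatorname{Tor}_i^S(I,\kk)_\bb$.

\begin{defn}
The \emph{upper Koszul simplicial complex} of $I$ in degree $\bb$ is
$$K^\bb(I)=\{T\subseteq\supp\bb\mid x^\bb/x_T\in I\}.$$
\end{defn}

The next lemma is \cite[Theorem 1.34]{MS}.

\begin{lem}\label{lem_koszul}
For every monomial ideal $I$, every $i\ge 0$, and every $\bb\in\NN^n$, we have $\beta_{i,\bb}(I)=\dim_\kk\hh_{i-1}(K^\bb(I);\kk)$.
\end{lem}

\begin{rem}\label{rem_exponent}
Let $I$ be squarefree and assume that $\beta_{i,\bb}(I^s)\ne 0$. Then $b_v\le s$ for all $v$. Indeed, no minimal generator of $I^s$ is divisible by $x_v^{s+1}$, so $K^\bb(I^s)$ is a cone with apex $v$ whenever $b_v>s$.
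\end{rem}

\subsection{Graphs and their cover ideals}

All graphs are finite and simple. We write $V(G)$ for the vertex set of $G$ and $N(y)$ for the set of neighbors of a vertex $y$. For $D\subseteq V(G)$, let $N(D)=\bigcup_{y\in D}N(y)$. A \emph{vertex cover} is a set of vertices meeting every edge, and an \emph{independent set} is the complement of a vertex cover. Each vertex of a minimal vertex cover $C$ has a neighbor outside $C$.

The minimal generators of $J(G)$ are the monomials $x_C$, where $C$ is a minimal vertex cover. Hence a monomial lies in $J(G)^s$ if and only if it is divisible by $x_{C_1}\cdots x_{C_s}$ for some vertex covers $C_1,\ldots,C_s$, which may be taken minimal.

An \emph{$s$-coloring} of a graph is a map from its vertex set to $[s]$ that takes different values on adjacent vertices. The first part of the following lemma is the relation between cover ideals and colorings used in \cite{FHV}.

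\begin{lem}\label{lem_membership}
Let $J=J(G)$ and $s\ge 1$.
\begin{enumerate}
\item For $Z\subseteq V(G)$, we have $x_{V(G)}^s/x_Z\in J^s$ if and only if the induced subgraph of $G$ on $Z$ has an $s$-coloring.
\item Let $f\in J^s$ be a monomial divisible by $x_y$ and by $x_u^s$ for all $u\in N(y)$. Then $f/x_y\in J^s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The monomial lies in $J^s$ exactly when there are $s$ vertex covers such that each vertex of $Z$ is missing from at least one of them. Passing to complements, this says that $Z$ is contained in a union of $s$ independent sets.

(2) Let $C_1,\ldots,C_s$ be vertex covers such that $x_{C_1}\cdots x_{C_s}$ divides $f$. Each set $C_j'=(C_j\setminus\{y\})\cup N(y)$ is again a vertex cover, and $x_{C_1'}\cdots x_{C_s'}$ divides $f/x_y$.
\end{proof}

\subsection{Graphs with prescribed colorings}

With at least three colors, one can prescribe the colorings of a set of vertices at will. This is classical; M\"uller \cite{M} even obtained such graphs with large girth. We include a proof of the form that we need.

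\begin{lem}\label{lem_gadget}
Let $s\ge 3$, let $P$ be a finite set, and let $\CC$ be a set of maps $P\to[s]$. There is a graph $H$ with $P\subseteq V(H)$ and with a clique $\{p_1,\ldots,p_s\}$ disjoint from $P$ that has the following property. A map $\varphi\colon P\to[s]$ extends to an $s$-coloring of $H$ giving each $p_i$ the color $i$ if and only if $\varphi\in\CC$.
\end{lem}

\begin{proof}
Start with $P$ and the clique, where $p_i$ has color $i$. For each map $\psi\colon P\to[s]$ not in $\CC$, we add a separate set of new vertices which can be colored if and only if $\varphi\neq\psi$.

Let $v\in P$. If $\psi(v)=3$, put $u_v=v$. Otherwise let $u_v$ be a new vertex adjacent to $v$ and to all $p_i$ with $i\notin\{\psi(v),3\}$. If $\varphi(v)=\psi(v)$, then $u_v$ must have color $3$. If $\varphi(v)\ne\psi(v)$, then $u_v$ can have a color different from $3$, namely $\varphi(v)$ in the first case and $\psi(v)$ in the second.

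Let $z_1,\ldots,z_q$ be a list consisting of all the $u_v$ and at least one copy of $p_3$, with $q\ge 3$ odd. Add a cycle on new vertices $w_1,\ldots,w_q$, and join $w_t$ to $z_t$ and to all $p_i$ with $i>3$. The set $L_t$ of colors available for $w_t$ is $\{1,2,3\}$ with the color of $z_t$ removed, so $|L_t|\ge 2$.

If $\varphi=\psi$, then $L_t=\{1,2\}$ for all $t$, and the odd cycle cannot be colored. If $\varphi\ne\psi$, we can color the $u_v$ so that some $L_t$ contains $3$, while a copy of $p_3$ gives the set $\{1,2\}$. Hence there are adjacent vertices $w_t,w_{t'}$ with $L_t\not\subseteq L_{t'}$. Give $w_t$ a color in $L_t\setminus L_{t'}$, and color the other vertices greedily around the cycle, ending at $w_{t'}$.
\end{proof}

\section{Upper bounds for the regularity of powers of cover ideals}\label{sec_upper}

We first prove Lemma \ref{lem_key}. We then bound the support of a minimal syzygy and deduce Theorem \ref{thm_upper}. Throughout this section, $J=J(G)$ and $d=d(G)$.

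\begin{proof}[Proof of Lemma \ref{lem_key}]
Let $Y\subseteq\supp\bb$ be an independent set and let $K=K^\bb(J^s)$. By Lemma \ref{lem_koszul}, $K$ is not acyclic. By Lemma \ref{lem_fibers}, there is a face $T\in K$ disjoint from $Y$ such that $K_T$ is not acyclic. Since $T\in K$, there are minimal vertex covers $C_1,\ldots,C_s$ such that
\begin{equation}\label{eq_divides}
x_{C_1}\cdots x_{C_s}\ \text{ divides }\ x^\bb/x_T.
\end{equation}
We claim that $Y\subseteq C_1\cup\cdots\cup C_s$.

Suppose that $y\in Y$ lies in none of these covers. Then every $u\in N(y)$ lies in all of them, so $x_u^s$ divides $x^\bb/x_T$ by \eqref{eq_divides}. Let $U\in K_T$ with $y\notin U$, and put $f=x^\bb/x_{T\cup U}\in J^s$. Since $Y$ is independent, $U$ contains no neighbor of $y$. Hence $x_u^s$ divides $f$ for all $u\in N(y)$. Also, $x_y$ divides $f$, because $y\in\supp\bb$ and $y\notin T\cup U$. By Lemma \ref{lem_membership}(2), $f/x_y\in J^s$, that is, $U\cup\{y\}\in K_T$. Thus $K_T$ is a cone with apex $y$, contrary to the choice of $T$.
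\end{proof}

\begin{thm}\label{thm_support}
Assume that $\beta_{i,\bb}(J^s)\ne 0$. Then $|\supp\bb|\le 2d$ if $s=1$, and $|\supp\bb|\le sd$ if $s\ge 2$.
\end{thm}

\begin{proof}
Let $W=\supp\bb$, and let $Y$ be an independent subset of $W$ of the largest possible size. By Lemma \ref{lem_key}, there are minimal vertex covers $C_1,\ldots,C_s$ whose union contains $Y$. Put
$$C=C_1\cup\cdots\cup C_s,\qquad C'=C_1\cap\cdots\cap C_s,\qquad D=W\setminus C.$$
Since $D$ is disjoint from each vertex cover $C_j$, it is independent and $N(D)\subseteq C'$. Moreover, $D$ is disjoint from $Y$, and $(Y\setminus N(D))\cup D$ is an independent subset of $W$. The choice of $Y$ gives $|D|\le|Y\cap N(D)|\le|C'|$. Therefore
\begin{equation}\label{eq_count}
|W|\le|C|+|D|\le|C|+|C'|.
\end{equation}
If $s=1$, the right hand side of \eqref{eq_count} is $2|C_1|\le 2d$. If $s\ge 2$, each vertex of $C'$ lies in at least two of the sets $C_1,\ldots,C_s$, so the right hand side is at most $|C_1|+\cdots+|C_s|\le sd$.
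\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Assume that $\beta_{i,\bb}(J^s)\ne 0$. If $i=0$, then $x^\bb$ is a minimal generator of $J^s$, so $|\bb|\le sd$, which is within the stated bounds. Let $i\ge 1$. By Remark \ref{rem_exponent}, we have $|\bb|-i\le s|\supp\bb|-1$. By Theorem \ref{thm_support}, this is at most $2d-1$ if $s=1$, and at most $s^2d-1$ if $s\ge 2$.
\end{proof}

\begin{rem}
By Terai's duality theorem \cite[Theorem 5.59]{MS}, $\reg J(G)=\pd S/I(G)$, where $I(G)$ is the edge ideal of $G$. So the case $s=1$ says that $\pd S/I(G)$ is less than twice the big height of $I(G)$. The value $2d-1$ is attained by the complete bipartite graph $K_{d,d}$, whose cover ideal is generated by two coprime monomials of degree $d$.
\end{rem}

\section{Cover ideals whose powers have large regularity}\label{sec_lower}

We reduce the lower bounds to a problem about colorings, and then solve that problem for $s=2$ and for $s\ge 3$.

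Let $H$ be a graph on $h$ vertices and let $N_1,\ldots,N_m$ be nonempty subsets of $V(H)$. For $\ell\ge 1$, let $G_\ell$ be the graph obtained from $H$ by adding disjoint sets $Y_1,\ldots,Y_m$ of $\ell$ new vertices each, where every vertex of $Y_j$ has neighborhood exactly $N_j$. The set $Y=Y_1\cup\cdots\cup Y_m$ is independent in $G_\ell$.

\begin{defn}
\begin{enumerate}
\item Let $\mu$ be the largest number of indices $j$ with $F\cap N_j\ne\emptyset$, as $F$ runs over the independent sets of $H$.
\item We call $N_j$ \emph{full} in an $s$-coloring of $H$ if all $s$ colors occur on $N_j$. Let $\Lambda_s$ be the simplicial complex of all $U\subseteq[m]$ for which $H$ has an $s$-coloring in which no $N_j$ with $j\in U$ is full.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem_first_power}
We have $\reg J(G_\ell)\le\mu\ell+h$.
\end{lem}

\begin{proof}
Assume that $\beta_{i,\bb}(J(G_\ell))\ne 0$. By Lemma \ref{lem_key}, the independent set $Y\cap\supp\bb$ lies in a minimal vertex cover $C$ of $G_\ell$. If $C$ contains a vertex of $Y_j$, then this vertex has a neighbor outside $C$, so $N_j$ meets the independent set $V(H)\setminus C$. Hence $C$ meets at most $\mu$ of the sets $Y_j$. By Remark \ref{rem_exponent}, we get $|\bb|=|\supp\bb|\le\mu\ell+h$.
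\end{proof}

\begin{lem}\label{lem_high_power}
Let $s\ge 2$. Assume that every vertex of $H$ lies in a clique of size $s$, and that $\hh_{i-1}(\Lambda_s;\kk)\ne 0$. Then
$$\reg J(G_\ell)^s\ge sm\ell+(s-1)h-i$$
for all $\ell\ge 1$. Consequently, $c_s\ge sm/\mu$.
\end{lem}

\begin{proof}
Define $\bb$ by $b_v=s-1$ for $v\in V(H)$ and $b_y=s$ for $y\in Y$. Let $K=K^\bb(J(G_\ell)^s)$.

Let $Q$ be a clique of size $s$ in $H$. Every vertex cover contains at least $s-1$ vertices of $Q$. Thus every monomial of $J(G_\ell)^s$ has degree at least $s(s-1)=\sum_{v\in Q}b_v$ in the variables of $Q$, and so no face of $K$ meets $Q$. By the assumption on $H$, all faces of $K$ lie in $Y$.

By Lemma \ref{lem_membership}(1), a set $T\subseteq Y$ is a face of $K$ if and only if the induced subgraph on $V(H)\cup T$ has an $s$-coloring. Since $T$ is independent, an $s$-coloring of $H$ extends to $T$ if and only if $N_j$ is not full whenever $T$ meets $Y_j$. Therefore
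$$K=\{T\subseteq Y\mid\pi(T)\in\Lambda_s\},$$
where $\pi\colon Y\to[m]$ sends $Y_j$ to $j$. By Lemmas \ref{lem_twins} and \ref{lem_koszul}, $\beta_{i,\bb}(J(G_\ell)^s)\ne 0$, which gives the inequality. The numbers $m,\mu,h,i$ do not depend on $\ell$. So the last assertion follows from Lemma \ref{lem_first_power} by letting $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_second}]
Theorem \ref{thm_upper} gives $c_2\le 4$. For the lower bound, let $H$ consist of two disjoint edges $\{u,u'\}$ and $\{v,v'\}$, and let
$$N_1=\{u,v\},\quad N_2=\{u',v'\},\quad N_3=\{u,v'\},\quad N_4=\{u',v\}.$$
Each maximal independent set of $H$ meets exactly three of these sets, so $\mu=3$. In a $2$-coloring of $H$, the full sets are $N_3,N_4$ if $u$ and $v$ have the same color, and $N_1,N_2$ otherwise. Hence $\Lambda_2$ has facets $\{1,2\}$ and $\{3,4\}$, and $\hh_0(\Lambda_2;\kk)\ne 0$. By Lemma \ref{lem_high_power}, $c_2\ge 8/3$.
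\end{proof}

\begin{rem}
In this example $\reg J(G_\ell)\le 3\ell+4$ and $\reg J(G_\ell)^2\ge 8\ell+3$. For $\ell=3$ we obtain a graph on $16$ vertices for which \eqref{eq_classical} fails.
\end{rem}

From now on let $s\ge 3$. Fix an integer $q\ge 1$, and put
$$t=q^2,\qquad A=[s]^t\times[t],\qquad P=A\times[s].$$
Two vectors $\alpha,\gamma\in[s]^t$ are \emph{opposite} if $\alpha_j\ne\gamma_j$ for all $j\in[t]$. Let $H_0$ be the graph on $P$ in which $(\alpha,j,i)$ and $(\gamma,j',i')$ are adjacent if and only if
\begin{equation}\label{eq_adjacent}
\alpha\text{ and }\gamma\text{ are opposite},\qquad i\ne\gamma_j,\qquad i'\ne\alpha_{j'}.
\end{equation}
For $a\in A$, let $N_a=\{a\}\times[s]\subseteq P$. The graph $H_0$ is a modification of the $t$-th categorical power of the complete graph $K_s$, whose colorings by single coordinates were studied by Greenwell and Lov\'asz \cite{GL}. The next two lemmas show that any one of the sets $N_a$ can be made full, although an independent set meets few of them.

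\begin{lem}\label{lem_colorings}
For each $a\in A$, there is an $s$-coloring $\varphi_a$ of $H_0$ in which $N_a$ is full and every $N_{a'}$ with $a'\ne a$ has a single color.
\end{lem}

\begin{proof}
Let $a=(\alpha,j)$. Put $\varphi_a(\alpha,j,i)=i$, and $\varphi_a(\gamma,j',i')=\gamma_j$ whenever $(\gamma,j')\ne a$. It remains to check that adjacent vertices get different colors. There are no edges inside $N_a$, since $\alpha$ is not opposite to itself. If an edge avoids $N_a$, its ends are colored by the $j$-th coordinates of two opposite vectors, and these differ. If an edge joins $(\alpha,j,i)\in N_a$ to $(\gamma,j',i')$, its ends have colors $i$ and $\gamma_j$, which differ by \eqref{eq_adjacent}.
\end{proof}

\begin{lem}\label{lem_independent}
Every independent set $F$ of $H_0$ meets at most
$$\left(\frac 1s+\frac1{(s-1)^{q-1}}+\frac 1q\right)|A|$$
of the sets $N_a$.
\end{lem}

\begin{proof}
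For $\alpha\in[s]^t$, let $L(\alpha)$ be the set of $j\in[t]$ such that $F$ meets $N_{(\alpha,j)}$. For each $j\in L(\alpha)$, choose $i(\alpha,j)\in[s]$ with $(\alpha,j,i(\alpha,j))\in F$. We claim that for opposite vectors $\alpha$ and $\gamma$,
\begin{equation}\label{eq_alternative}
\gamma_j=i(\alpha,j)\ \text{ for all } j\in L(\alpha),\quad\text{or}\quad
\alpha_{j'}=i(\gamma,j')\ \text{ for all } j'\in L(\gamma).
\end{equation}
Indeed, if the first condition fails at $j$ and the second fails at $j'$, then the vertices $(\alpha,j,i(\alpha,j))$ and $(\gamma,j',i(\gamma,j'))$ of $F$ are adjacent by \eqref{eq_adjacent}.

Call $\alpha$ \emph{large} if $|L(\alpha)|\ge q$, and let $\lambda$ be the proportion of large vectors in $[s]^t$. Choose permutations $\tau_1,\ldots,\tau_t$ of $[s]$ uniformly and independently, and put
$$\alpha^p=(\tau_1(p),\ldots,\tau_t(p))\quad\text{for }p\in[s].$$
These $s$ vectors are pairwise opposite, and each is uniformly distributed on $[s]^t$. Let $p\ne p'$. Given $\alpha^p$, the coordinates of $\alpha^{p'}$ are independent, and each is uniform on a set of $s-1$ values. Hence, with probability at most $(s-1)^{-q}$, the vector $\alpha^p$ is large and $\alpha^{p'}_j=i(\alpha^p,j)$ for all $j\in L(\alpha^p)$. By \eqref{eq_alternative} and symmetry, the probability that $\alpha^p$ and $\alpha^{p'}$ are both large is at most $2(s-1)^{-q}$.

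Let $B$ be the number of large vectors among $\alpha^1,\ldots,\alpha^s$. Every nonnegative integer $B$ satisfies $B\le 1+\binom B2$. Taking expectations, we get
$$s\lambda\le 1+\binom s2\frac{2}{(s-1)^{q}}=1+\frac{s}{(s-1)^{q-1}}.$$
The number of sets $N_a$ that meet $F$ is $\sum_\alpha|L(\alpha)|\le(\lambda t+q)s^t$. As $|A|=ts^t$ and $t=q^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_constant}]
Theorem \ref{thm_upper} gives $c_s\le s^2$. For the lower bound we build a graph $H$ in three steps. First, apply Lemma \ref{lem_gadget} to $P$ and $\CC=\{\varphi_a\mid a\in A\}$. Second, add the edges of $H_0$. Third, for each vertex $v$ present so far, add $s-1$ new vertices that form a clique together with $v$.

Each $\varphi_a$ is an $s$-coloring of $H_0$, and the new cliques can always be colored. So every $\varphi_a$ extends to an $s$-coloring of $H$. Conversely, by Lemma \ref{lem_gadget}, every $s$-coloring of $H$ restricts to some $\varphi_a$ after a permutation of the colors.

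We use the sets $N_a$, $a\in A$, as $N_1,\ldots,N_m$, so that $m=|A|$. By Lemma \ref{lem_colorings}, exactly one of these sets is full in each $s$-coloring of $H$, and each of them is full in some $s$-coloring. Thus $\Lambda_s$ consists of all proper subsets of $[m]$, and $\hh_{m-2}(\Lambda_s;\kk)\ne 0$.

An independent set of $H$ meets $P$ in an independent set of $H_0$. By Lemmas \ref{lem_high_power} and \ref{lem_independent},
$$c_s\ge\frac{sm}{\mu}\ge s\left(\frac 1s+\frac1{(s-1)^{q-1}}+\frac 1q\right)^{-1}.$$
Since $s\ge 3$, the right hand side tends to $s^2$ as $q\to\infty$.
\end{proof}

\begin{rem}\label{rem_symbolic}
There is no similar bound for the symbolic square $J(G)^{(2)}=\bigcap_{\{u,v\}}(x_u,x_v)^2$, where $\{u,v\}$ runs over the edges of $G$. Let $H$ be the complete graph on $[m]$, let $N_j=\{j\}$, and let $G=G_m$. Graphs of this shape were used in \cite{DHNT} to study the generating degrees of symbolic powers. Here $\mu=1$, so $\reg J(G)\le 2m$ by Lemma \ref{lem_first_power}. On the other hand, $G$ has no isolated vertices, so the product of all $m(m+1)$ variables is a minimal generator of $J(G)^{(2)}$. Hence $\reg J(G)^{(2)}/\reg J(G)\ge(m+1)/2$.
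\end{rem}

\end{document}
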